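# The Three-Point Amplitude of a Climbing Scalar without a Bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tree-level bispectrum of curvature perturbations on the exact climbing backgrounds of double-exponential potentials, for arbitrary momentum triangles. The residues at the turning point cancel identically, so the large localized term found in earlier work is absent, together with its preferred window of e-folds. The amplitude is finite without a bounce once the perturbations start in the interacting vacuum of the kinetic era. It is given by an expansion that converges for all wavenumbers, and we obtain its long-wavelength limit in closed form. For a mild exponential of slope $\gamma$, $f_{NL}$ is of order $\gamma$, rather than $\gamma^2$, and has opposite signs for climbing and descending scalars.

## Introduction and Summary

When supersymmetry is broken at the string scale, the dilaton acquires a steep exponential potential. The scalar must then leave the initial singularity moving uphill, and after a turning point a milder term can sustain inflation [4]. This *climbing* phase depresses the power spectrum below a wavenumber $\Delta$, which may bear on the lack of power in the lowest CMB multipoles [5,6]. Other fast-roll beginnings have a similar effect [8], so it is natural to look for a sharper signature in the three-point function.

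That amplitude was computed by Meo [1] and by Meo and Sagnotti [2], and was extended to other exponents and to gravitons in [3]. These works found a divergence at the initial singularity and removed it by postulating a bounce. They also replaced the background with a model: a de Sitter scale factor, a shifted Mukhanov–Sasaki potential, and a slow-roll parameter that is constant away from the turning point. Their main result is a contribution to $f_{NL}$ from poles at the turning point. It depends strongly on the number $N$ of e-folds, and in [1] it is observable yet allowed for $63<N<65$.

Here we dispense with both the bounce and the model background. We work at tree level in the two-derivative theory and obtain four results.

1. **The turning-point residues cancel**, for every analytic potential, triangle and initial state (eq. (2.7)). This corrects the localized contributions of [1–3].
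2. **The amplitude is finite on the singular background**, in a state that involves no free parameter. It has an expansion in the $k_i^2$ that converges everywhere, and at fixed $k_i/\Delta$ the resulting $f_{NL}$ is independent of $N$ and of the scale of inflation (Section 3.4).
3. **For $k_i\ll\Delta$ it has a closed form** for all shapes (eqs. (4.3) and (4.5)). The potential enters through three constants, which we evaluate exactly for one exponential. As $k\to0$ the equilateral $f_{NL}$ tends to $-35/32$ for all these potentials.
4. **The sign of $f_{NL}$ records the climbing phase.** For a mild exponential and any fixed $k_i/\Delta$, one has $f_{NL}=\pm\gamma F(k_i/\Delta)+O(\gamma^2)$ for climbing and descending scalars (eq. (4.9)). Their power spectra coincide at leading order.

Several ingredients are known. The cubic actions in the comoving and flat gauges are due to Maldacena [7], who found that they agree in slow roll. The role of boundary terms was clarified in [9]. The behavior of the curvature perturbation when the inflaton stops was studied at linear order in [10] and in a gradient expansion in [11], and the regular flat-gauge variable was used for the climbing power spectrum in [5]. The Gaussian part of our state is the Hankel vacuum of [8]. Bispectra following a kinetic era were computed numerically in [12], with Bunch–Davies data at a finite initial time.

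Section 1 collects the properties of the background, and Section 2 treats the turning point. Section 3 constructs the amplitude, Section 4 evaluates it, and Section 5 contains checks and comparisons. The Appendix gives an independent derivation of the vertex.

## 1. The Climbing Scalar

We set $M_{pl}=1$ and consider a canonical scalar with

$$V=V_1e^{\sqrt6\lambda\phi}+V_0e^{\sqrt6\gamma\phi},\qquad V_1\ge0,\quad V_0>0,\quad \lambda>\gamma,\quad 0<\gamma<\tfrac1{\sqrt3}. \tag{1.1}$$

The orientifold models have $\lambda=1$, and the $SO(16)\times SO(16)$ model has $\lambda=5/3$.

Let $s=e^\rho$ be the scale factor. *Dots denote derivatives with respect to $\rho$*, and primes derivatives with respect to conformal time $\eta$. Define

$$\sigma=\dot\phi,\quad \varepsilon=\frac{\sigma^2}{2},\quad \varepsilon_2=\frac{\dot\varepsilon}{\varepsilon},\quad z=s\sigma,\quad E=s^3H,\quad U_n=\frac1{H^2}\frac{d^nV}{d\phi^n}.$$

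The field equations give $U_0=3-\varepsilon$ and

$$\dot\sigma=-(3-\varepsilon)\sigma-U_1,\qquad \dot E=(3-\varepsilon)E,\qquad \dot U_n=\sigma U_{n+1}+\sigma^2U_n. \tag{1.2}$$

With $q=\sigma/\sqrt6$ and $\Gamma=V_{,\phi}/(\sqrt6V)\in[\gamma,\lambda]$, the first equation becomes

$$\dot q=-3(1-q^2)(q+\Gamma). \tag{1.3}$$

A climbing solution has $q\to1$ as $\rho\to-\infty$. By (1.3), $q$ decreases as long as $q>-\gamma$, so it has exactly one zero, which is simple. This is the turning point $\eta_t$.

Eventually $q<-\gamma/2$, so $\phi$ decreases at least linearly in $\rho$. Hence $\Gamma-\gamma$ decays exponentially in $\rho$, and then so does $q+\gamma$. This is the approach to the Lucchin–Matarrese attractor, where $\varepsilon=3\gamma^2<1$.

Conformal time spans a finite interval $(-\eta_s,0)$, and we write $x=\eta+\eta_s$. Near the singularity (1.3) gives $1-q=O(s^{6+6\gamma})$. Thus $E$ tends to a constant, which we call $c/12$. Since $(s^2)'=2E$,

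$$s^2=\frac{cx}{6},\qquad z^2=cx,\qquad \varepsilon=3, \tag{1.4}$$

up to relative corrections $O(x^{3+3\gamma})$. Both $\varepsilon_2$ and $x\varepsilon_2'$ are $O(x^{3+3\gamma})$.

## 2. The Cubic Action and the Turning Point

### 2.1 Mode Equation

Two combinations of background quantities will recur:

$$m^2=U_2+\sigma U_1-\sigma\dot\sigma,\qquad g=U_3+\sigma U_2+\sigma^2\dot\sigma.$$

Both are regular at $\eta_t$. Both decay exponentially at late times, where $\sigma\to-\sqrt6\gamma$ and $U_n\to(\sqrt6\gamma)^n(3-\varepsilon)$. Differentiating with the help of (1.2) gives

$$(E\dot\sigma)^{\cdot}=-m^2E\sigma,\qquad (m^2)^{\cdot}=-2\dot\sigma^2+\sigma(g+2\sigma m^2), \tag{2.1}$$

and therefore

$$\big[E(\sigma\ddot\sigma-\dot\sigma^2)\big]^{\cdot}=E\sigma^2\big[\dot\sigma^2-(m^2)^{\cdot}\big]=E\sigma^2\big[3\dot\sigma^2-\sigma(g+2\sigma m^2)\big]. \tag{2.2}$$

The linear curvature perturbation obeys $\Pi'=-k^2z^2\zeta$, where $\Pi=z^2\zeta'$. In terms of $Q=-\sigma\zeta$,

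$$(E\dot Q)^{\cdot}+E\Big(m^2+\frac{k^2}{s^2H^2}\Big)Q=0,\qquad \Pi=-EX,\qquad X\equiv\sigma\dot Q-\dot\sigma Q. \tag{2.3}$$

This equation is regular at $\eta_t$. Hence $\zeta$ is single-valued there, with at most a simple pole.

### 2.2 The Vertex

After Maldacena's field redefinition, the exact cubic action is [7,1]

$$S^{(3)}=\int d\eta\,d^3\mathbf x\;s^2\Big\{\varepsilon^2\zeta\zeta'^2+\varepsilon^2\zeta(\partial\zeta)^2-2\varepsilon^2\zeta'\partial_i\zeta\,\partial_i\partial^{-2}\zeta'+\frac{\varepsilon\varepsilon_2'}{2}\zeta^2\zeta'-\frac{\varepsilon^3}{2}\zeta\big[\zeta'^2-(\partial_i\partial_j\partial^{-2}\zeta')^2\big]\Big\}. \tag{2.4}$$

The five terms are the operators $\mathcal O_1,\dots,\mathcal O_5$ of [1]. The redefinition consists of $\varepsilon_2\zeta^2/4$ and of terms containing $\dot\zeta$ or $\partial^2/(sH)^2$. All of these vanish at late times.

Let $\theta_i$ be the angle of the momentum triangle opposite to $k_i$. Define, with cyclic permutations,

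$$S_1=\sin^2\theta_1,\qquad A_1=3+\mathbf k_2\cdot\mathbf k_3\Big(\frac1{k_2^2}+\frac1{k_3^2}\Big),\qquad C_1=A_1-\frac32S_1. \tag{2.5}$$

Momentum conservation gives $\sum A_i=6$. We also write $S=\sum S_i=2+2\prod\cos\theta_i$.

Summing the integrand of (2.4) over the six assignments of three modes yields the vertex

$$\mathcal V=\frac1{2s^2}\sum_{\rm cyc}\Big(A_1-\frac\varepsilon2S_1\Big)\zeta_1\Pi_2\Pi_3+s^2\varepsilon^2\Big(\sum_ik_i^2\Big)\zeta_1\zeta_2\zeta_3+\frac{z^2\varepsilon_2'}2(\zeta_1\zeta_2\zeta_3)'. \tag{2.6}$$

Here $\mathcal O_1$ contributes $1$ to each $A_i$, and $\mathcal O_3$ contributes the rest.

### 2.3 Localized Contributions

Write $Q_{123}=Q_1Q_2Q_3$ and use $d\eta=d\rho/(sH)$. The contribution of $\mathcal O_1+\mathcal O_3$ to $\mathcal V\,d\eta$ is

$$-\frac{E\,d\rho}{2\sigma}\sum_{\rm cyc}A_1Q_1X_2X_3=E\,d\rho\,\Big\{\sum_{\rm cyc}\Big[-\frac\sigma2A_1Q_1\dot Q_2\dot Q_3+\frac{\dot\sigma}2(2-A_1)\dot Q_1Q_2Q_3\Big]+2\dot\sigma\,\dot Q_{123}-\frac{3\dot\sigma^2}{\sigma}Q_{123}\Big\}.$$

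Since $z^2\varepsilon_2'=2E(\sigma\ddot\sigma-\dot\sigma^2)$, eq. (2.2) turns the contribution of $\mathcal O_4$ into

$$d\big[E(\sigma\ddot\sigma-\dot\sigma^2)\zeta_1\zeta_2\zeta_3\big]+E\,d\rho\,\Big[\frac{3\dot\sigma^2}{\sigma}-g-2\sigma m^2\Big]Q_{123}.$$

The terms in $1/\sigma$ cancel between these two expressions. Moreover, by (2.1),

$$2E\dot\sigma\,dQ_{123}=d(2E\dot\sigma Q_{123})+2E\sigma m^2Q_{123}\,d\rho,$$

so the terms in $m^2$ cancel as well. Adding $\mathcal O_2$ and $\mathcal O_5$, which are regular, we find

$$\boxed{\ \mathcal V\,d\eta=E\,\mathcal R\,d\rho+d\mathcal T\ }\qquad \mathcal T=E\Big[2\dot\sigma-\frac{\sigma\ddot\sigma-\dot\sigma^2}{\sigma^3}\Big]Q_{123}, \tag{2.7}$$

where

$$\mathcal R=\sum_{\rm cyc}\Big[-\frac\sigma2A_1Q_1\dot Q_2\dot Q_3+\frac{\dot\sigma}2(2-A_1)\dot Q_1Q_2Q_3+\frac\sigma8S_1Q_1X_2X_3\Big]-\Big[g+\frac{\sigma\sum k_i^2}{4s^2H^2}\Big]Q_{123}. \tag{2.8}$$

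The vertex $\mathcal R$ is regular at $\eta_t$, and the differential of the meromorphic function $\mathcal T$ has no residue. *The total turning-point residue therefore vanishes.* The individual residues are

$$\mathrm{Res}\,\mathcal O_1=\mathrm{Res}\,\mathcal O_3=-\frac32E\dot\sigma Q_{123},\qquad \mathrm{Res}\,\mathcal O_4=3E\dot\sigma Q_{123}.$$

Either branch of the Schwinger–Keldysh contour may thus pass on either side of $\eta_t$. The Appendix shows that the flat gauge gives the same $\mathcal R$, so the two gauges remain equivalent across the turning point.

The argument uses only the background equations near $\eta_t$. It holds for any analytic potential with a simple zero of $\sigma$ and for any earlier history, including a bounce. The nonzero sum in [1–3] arises because $\varepsilon$ is taken from the hard-exponential solution, while the scale factor in the vertices and modes is that of de Sitter space. That pair does not satisfy (1.2).

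## 3. Setup

### 3.1 Schwinger–Keldysh Formalism

At tree level the wavefunction is $e^{iS}$, with the action evaluated on a complex classical solution [7]. Let $u_k$ solve the linear equation for $\zeta$, normalized by $\mathrm{Im}(\bar u\,z^2u')=\pi c/2$. The quadratic and cubic kernels of the exponent are then $iz^2u_k'/u_k$ and $ic\,\mathcal K/(u_1u_2u_3)$, where

$$c\,\mathcal K'=\mathcal V(u_1,u_2,u_3). \tag{3.1}$$

With the momentum delta functions removed, the two- and three-point functions are

$$P(k)=\frac{|u_k|^2}{\pi c},\qquad B=-\frac{2}{\pi^3c^2}\,\mathrm{Im}\big[\bar u_1\bar u_2\bar u_3\,\mathcal K\big]. \tag{3.2}$$

In the convention $\zeta=\zeta_g+\frac35f_{NL}\zeta_g^2$, this gives

$$f_{NL}=-\frac5{3\pi}\lim_{\eta\to0}\frac{\mathrm{Im}[\bar u_1\bar u_2\bar u_3\,\mathcal K]}{\sum_{i<j}|u_i|^2|u_j|^2}. \tag{3.3}$$

Real multiples of $u_1u_2u_3$ in $\mathcal K$, such as $\mathcal T/c$, drop out of these expressions.

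A state is specified by $u_k$ and by the integration constant in (3.1). The usual in-in integral starting at $\eta_0$ corresponds to $\mathcal K(\eta_0)=0$. We shall see that every solution of (3.1) grows like $\ln^2x$ near the singularity. The divergence found in [1,2] therefore means only that the condition $\mathcal K=0$ cannot be imposed there.

### 3.2 The Vacuum of the Kinetic Era

For $V=0$, eqs. (1.4) are exact for all $x>0$, and every mode eventually enters the horizon. This theory has an interacting adiabatic vacuum, selected as usual by decay along imaginary time:

$$u_k=K_0(-ikx)\propto H_0^{(1)}(kx),\qquad \mathcal K_{\rm kin}(x)=\frac1c\int_{i\infty}^x\mathcal V\,dx.$$

In this case (2.6) reduces to

$$\frac{\mathcal V}{c}=3x\sum_{\rm cyc}C_1u_1u_2'u_3'+\frac32x\Big(\sum k_i^2\Big)u_1u_2u_3.$$

Let $D_1=xu_1'u_2u_3$, and cyclically. The mode equation $(xu')'=-k^2xu$ implies

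$$2x\,u_1u_2'u_3'=(D_2+D_3-D_1)'+2k_2k_3\cos\theta_1\;x\,u_1u_2u_3.$$

Consequently

$$\mathcal K_{\rm kin}=\frac32\sum_{\rm cyc}C_1(D_2+D_3-D_1)+\frac32M\int_{i\infty}^x x\,u_1u_2u_3\,dx,$$

with $M=\sum k_i^2+2\sum_{\rm cyc}C_1k_2k_3\cos\theta_1$.

To simplify $M$, write $k_i=2R\sin\theta_i$. The identities $2\sum_{\rm cyc}k_2k_3\cos\theta_1=\sum k_i^2$ and $\sum\sin2\theta_i=4\prod\sin\theta_i$ give

$$M=\sum_{\rm cyc}S_1\big[2(k_2^2+k_3^2)-3k_2k_3\cos\theta_1\big]=16R^2\Big[\sum_{i<j}S_iS_j-\frac32S_1S_2S_3\Big].$$

As $x\to0$, the substitution $x=it$ turns the remaining integral into a known triple-$K$ integral, equivalent to the massless one-loop triangle [13,14]:

$$\int_0^\infty dt\;t\prod_iK_0(k_it)=\frac{\sum_i\mathrm{Cl}_2(2\theta_i)}{16R^2\prod_i\sin\theta_i},\qquad \mathrm{Cl}_2(\theta)=\sum_{n\ge1}\frac{\sin n\theta}{n^2}.$$

Since $xu_i'\to-1$, we conclude that

$$\mathcal K_{\rm kin}=\mathcal D-\frac32\sum_{\rm cyc}C_1(u_1u_2+u_1u_3-u_2u_3)+o(1), \tag{3.4}$$

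where

$$\mathcal D=\frac32\Big(\prod_i\sin\theta_i\Big)\Big(\sum_i\frac1{S_i}-\frac32\Big)\sum_i\mathrm{Cl}_2(2\theta_i). \tag{3.5}$$

Flattened triangles are included by continuity.

### 3.3 The Initial State

The potential (1.1) becomes negligible as $x\to0$. We choose the state that approaches the vacuum just described:

$$u_k-K_0(-ikx)\to0,\qquad \mathcal K-\mathcal K_{\rm kin}\to0\qquad(x\to0). \tag{3.6}$$

We now show that these conditions have a unique solution. Define the scale $\Delta$ directly from the background by

$$\frac c6\int_\eta^0\frac{d\eta}{s^2}=-\ln\frac{e^{\gamma_E}\Delta\,x}{2}+o(1)\qquad(x\to0), \tag{3.7}$$

where $\gamma_E$ is Euler's constant. Let $y$ be the solution of $z^2y'=-c$ that has the same small-$x$ behavior as (3.7). It is a real $k=0$ mode, with a simple pole at $\eta_t$ and a finite late-time limit. Set

$$\beta=\lim_{\eta\to0}y,\qquad l_k=\ln\frac\Delta k+\frac{i\pi}2.$$

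Since $K_0(-ikx)=l_k+y+o(1)$, the mode equation and the first condition in (3.6) are equivalent to

$$u_k(\eta)=l_k+y(\eta)+\frac{k^2}c\int_{-\eta_s}^\eta d\tilde\eta\,\big[y(\eta)-y(\tilde\eta)\big]z^2(\tilde\eta)\,u_k(\tilde\eta). \tag{3.8}$$

The path avoids $\eta_t$ along a small semicircle.

The kernel is bounded by an integrable function of $\tilde\eta$ alone. Indeed, it is $O(\tilde x|\ln\tilde x|)$ at early times, which also accommodates the logarithm in $l_k+y$. At late times $|y(\eta)-y(\tilde\eta)|=O(1/E(\tilde\eta))$, and $z^2d\eta/E=\sigma^2d\rho/(sH)^2$ is integrable.

The $n$-th iterate is therefore bounded by $\mathrm{const}\cdot(b|k|^2)^n/n!$, for some constant $b$. It follows that $u_k=l_kj_k+h_k$, where $j_k$ and $h_k$ are entire in $k^2$ and real for real $k^2$ and $\eta$.

By (3.8) and (1.4), $u_k$, $xu_k'$ and the background differ from their $V=0$ counterparts by positive powers of $x$ times logarithms. The kinetic vertex is $O(x^{-1}\ln x)$, so the difference of the two vertices is integrable at $x=0$. Thus $\mathcal K-\mathcal K_{\rm kin}$ has a finite limit, and (3.6) fixes the integration constant.

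### 3.4 Late Times

It remains to show that the limit (3.3) exists. By (2.7) we may replace $\mathcal K$ with $\tilde{\mathcal K}=\mathcal K-\mathcal T/c$. This obeys $c\,d\tilde{\mathcal K}/d\rho=E\mathcal R$, with $Q_i=-\sigma u_i$.

For a sufficiently small $p>0$, the quantities $\dot\sigma$, $m^2$, $g$ and $k^2/(sH)^2$ are $O(e^{-p\rho})$, while $E$ grows faster than $e^{p\rho}$. The integral form of (2.3) then has three consequences:

- the forward evolution of the data $(Q,\dot Q)$ is uniformly bounded;
- every solution tends to a limit, with $\dot Q,\,X=O(e^{-p\rho})$;
- the solutions with vanishing limit form a one-dimensional space.

In particular $Q_k(\infty)\neq0$, since the real and imaginary parts of $Q_k$ have a nonzero Wronskian.

Now consider $G=\mathrm{Im}[\bar Q(\rho)Q(\tilde\rho)]$ and $\partial_{\tilde\rho}G$ as functions of $\rho\ge\tilde\rho$. Both solve (2.3), and the Wronskian fixes their data at $\rho=\tilde\rho$ to be $O(1/E(\tilde\rho))$. They therefore remain of this order.

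Each term of $\mathrm{Im}[\bar Q_{123}(\rho)\,E\mathcal R(\tilde\rho)]$ contains at least one such imaginary part, which compensates the factor $E$. By inspection of (2.8), at least one further factor among $\dot Q$, $X$, $\dot\sigma$, $g$ and $k^2/(sH)^2$ always remains. The integrand is thus $O(e^{-p\tilde\rho})$ uniformly in $\rho$, and the limit exists. This estimate holds for any mixture of positive and negative frequencies, so reflected waves cause no infrared divergence.

The bounds hold locally uniformly for complex $k_i^2$, if conjugation is understood as $l_k\to\bar l_k$. Moreover, $k_2^2k_3^2A_1$ and $k_2^2k_3^2S_1$ are polynomials in the $k_i^2$. We have thus established the following result.

*For every climbing solution of (1.1), the bispectrum in the state (3.6) is finite for all triangles. The product $k_1^2k_2^2k_3^2B$ is a polynomial in the $\ln(\Delta/k_i)$ and in $\mathcal D$, whose coefficients are entire functions of the $k_i^2$. The expansion generated by iterating (3.8) therefore converges for all wavenumbers.*

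Finally, rescaling $V$ or $s$ at fixed $k_i/\Delta$ leaves $\sigma$, $U_n$, $E/c$ and $k_i/(sH)$ unchanged. Hence $f_{NL}$ depends only on $k_i/\Delta$, on the two exponents, and on the ratio of the two terms of $V$ at the turning point. A finite duration of inflation enters only through the exponentially small remainder of the limit (3.3).

## 4. Computation of the Amplitude

### 4.1 Long Wavelengths

At fixed shape, the leading term follows by setting $k_i^2=0$ in the entire functions. Then $u_i=l_i+y$ and $z^2u_i'=-c$, and $\mathcal O_2$ contributes only through $\mathcal K_{\rm kin}$.

We integrate $\mathcal O_4$ by parts. The boundary term $-\frac12\varepsilon_2\sum_{i<j}u_iu_j$ vanishes at both ends, and we are left with

$$\frac1c\int\mathcal V\,d\eta=-\sum_i\int(l_i+y)\Big[\varepsilon C_i+\frac{\varepsilon(3-\varepsilon)}2S_i-\varepsilon_2\Big]dy. \tag{4.1}$$

These integrals run along the path from a small $x$, where $y=y_0$, to $\eta=0$. Up to terms that vanish with $x$,

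$$-\int\varepsilon\,dy=3y_0,\qquad -\int\varepsilon(3-\varepsilon)\,dy=6,\qquad -\int\varepsilon_2\,dy=2+3\beta. \tag{4.2}$$

The first relation is (3.7). The second follows from $-\varepsilon\,dy=c\,d\rho/(2E)$ and $\dot E=(3-\varepsilon)E$. For the third, note that $\ddot y=-(3-\varepsilon+\varepsilon_2)\dot y$, so that $-\varepsilon_2\,dy=d\dot y+(3-\varepsilon)\,dy$, while $\dot y$ runs from $-2$ to $0$.

When (4.1) is added to (3.4), the terms $3y_0\sum C_il_i$ cancel. Using $\sum C_i=6-\frac32S$, the late-time value of $\mathcal K$ is

$$\boxed{\ \mathcal K_\infty=\mathcal D-\frac32\sum_{\rm cyc}C_1(l_1l_2+l_1l_3-l_2l_3)+\sum_i(3S_i-2-3\beta)\,l_i+\kappa_1+\kappa_2S\ } \tag{4.3}$$

The two constants are

$$\kappa_1=\lim_{x\to0}\Big[\int(3\varepsilon_2-6\varepsilon)\,y\,dy-9y_0^2\Big],\qquad \kappa_2=\lim_{x\to0}\Big[\frac12\int\varepsilon^2y\,dy+\frac94y_0^2\Big]. \tag{4.4}$$

They are finite by (1.4), and real because there is no residue at $\eta_t$. Therefore

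$$\boxed{\ f_{NL}=-\frac5{3\pi}\,\frac{\mathrm{Im}\big[\mathcal K_\infty\prod_i(\bar l_i+\beta)\big]}{\sum_{i<j}|l_i+\beta|^2\,|l_j+\beta|^2}\ }\qquad P(k)=\frac{|l_k+\beta|^2}{\pi c}. \tag{4.5}$$

The corrections are of order $(k/\Delta)^2$ times powers of $\ln(\Delta/k)$. No slow-roll expansion has been made, and the hard exponential is fully accounted for by $\Delta$, $\beta$, $\kappa_1$ and $\kappa_2$.

### 4.2 One-Exponential Dynamics

Let $V_1=0$, which describes a scalar that turns back before it feels the hard wall. We use $q$, which runs from $1$ to $-\gamma$, as the time variable, and set

$$\mu=\frac2{3(1+\gamma)},\qquad T=\mathrm{artanh}\,q+\mathrm{artanh}\,\gamma.$$

Eqs. (1.2) and (1.3) give

$$E=\frac{c\,(1+\gamma)}{12\,(q+\gamma)},\qquad \varepsilon_2=-\frac{6(1-q^2)(q+\gamma)}q,\qquad dy=\frac{\mu\,dq}{q^2(1-q^2)}.$$

The first of eqs. (4.2) fixes the additive constant in $y$, so that

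$$y=\mu\Big(T+1-\frac1q\Big). \tag{4.6}$$

The two integrands in (4.4), with their prefactors, are $-18\mu^2d\Phi_1$ and $\frac92\mu^2d\Phi_2$, where

$$\Phi_1=\frac{T^2}2+T\Big(1+\frac\gamma2-\frac1q-\frac\gamma{2q^2}\Big)-\frac{2+\gamma}{2q}+\frac{1-\gamma}{2q^2}+\frac\gamma{3q^3},\qquad \Phi_2=\frac{T^2}2+(1-q)T-q.$$

This can be verified by differentiation. No $\ln q$ appears, which displays the cancellation of Section 2.3 in an explicit example.

At $q=-\gamma$ one has $T=0$. As $q\to1$, the terms $T^2/2$ cancel the subtractions in (4.4). The result is

$$\boxed{\ \beta=\frac2{3\gamma},\qquad \kappa_1=-3\beta^2-2\beta-\frac4{1+\gamma},\qquad \kappa_2=\frac2{1+\gamma}\ } \tag{4.7}$$

The reflection $\phi\to-\phi$ maps the *descending* solution into the solution of slope $-\gamma$ that starts from $q=1$. The preceding construction applies to it unchanged, with no pole to avoid. Its amplitude follows from $\gamma\to-\gamma$.

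### 4.3 Small $\gamma$ at Arbitrary Wavenumber

We keep $V_1=0$ but now allow any fixed $k_i/\Delta$. Since $u=-Q/\sigma$ and $\sigma\to-\sqrt6\gamma$, eq. (3.3) becomes

$$f_{NL}=-\frac{5\sqrt6}{3\pi}\,\gamma\,\lim_{\rho\to\infty}\frac{\mathrm{Im}[\bar Q_{123}\,\tilde{\mathcal K}]}{\sum_{i<j}|Q_i|^2|Q_j|^2}. \tag{4.8}$$

The limit is a smooth function of $\gamma$ through $\gamma=0$. To see this, set $c=1$ and choose $\rho=0$ where $q=\frac12$. For $\rho\le0$, the integrals of Section 3.3 converge exponentially in $\rho$, uniformly for small $|\gamma|$. For $\rho\ge0$ we use (2.3) and (2.8), in which now

$$\dot\sigma=-3\sqrt6(1-q^2)(q+\gamma),\qquad m^2=18(1-q^2)(q+\gamma)^2,\qquad g=\sqrt6(\gamma-q)\,m^2.$$

Since $q+\gamma\propto1/E$, the bounds of Section 3.4 hold with a $p$ independent of $\gamma$. Derivatives with respect to $\gamma$ insert only powers of $\rho$, which do not affect convergence. Finally, the denominator does not vanish, because $Q_k(\infty)\ne0$ also at $\gamma=0$.

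It follows that

$$\boxed{\ f_{NL}=\pm\,\gamma\,F(k_i/\Delta)+O(\gamma^2)\ } \tag{4.9}$$

with the upper sign for climbing, the lower sign for descending, and the same function $F$ in both cases. In contrast, $P=|Q|^2/(6\pi c\gamma^2)$ is even in $\gamma$ at leading order.

We can extract the long-wavelength form of $F$ from (4.3) and (4.7). Add to $\mathcal K_\infty$ the quantity $(3/\beta+2/\beta^2)\prod(l_i+\beta)$, which does not affect (4.5). All positive powers of $\beta$ cancel, as (4.9) requires. As $\gamma\to0$ the remainder is

$$\mathcal D-\frac32\sum_{\rm cyc}C_1(l_1l_2+l_1l_3-l_2l_3)+3\sum_{i<j}l_il_j+3\sum_iS_il_i+2S-4.$$

Its imaginary part is $\frac{3\pi}2\big[S+\sum(2-C_i)\ln(\Delta/k_i)\big]$. Hence, for $k_i\ll\Delta$,

$$F\simeq-\frac54\Big[S+\sum_i(2-C_i)\ln\frac\Delta{k_i}\Big],\qquad F_{\rm equil}\simeq-\frac{45}{16}\Big[1+\frac32\ln\frac\Delta k\Big]. \tag{4.10}$$

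In particular, $F$ does not vanish identically.

## 5. Comparisons

**Squeezed limit.** Maldacena's consistency relation tests the state and several coefficients of (4.3) at once. Let $k_3\to0$, with $k_1\simeq k_2=k$ and $\theta_1=\theta$ fixed. Then

$$C_3\to1,\qquad (C_1-C_2)(l_1-l_2)\to-2\cos^2\theta,\qquad \mathcal D=3\sin^2\theta\,\ln\frac k{k_3}+O(1).$$

The angular dependence cancels in the coefficient of $l_3$, leaving $\mathcal K_\infty=[1-3(l_k+\beta)]\,l_3+O(1)$. Eq. (3.2) then gives

$$B\simeq-\frac{P(k_3)}{\pi c}\Big[3|l_k+\beta|^2-2\,\mathrm{Re}(l_k+\beta)\Big]=-P(k_3)P(k)\,\frac{d\ln(k^3P)}{d\ln k}.$$

This is the relation of [7]. Its relative corrections here are $O(1/\ln k_3)$, since the constant part of the long mode dominates only logarithmically.

**Universal limit.** Let all $k_i\to0$ at fixed shape, with $L=\ln(\Delta/k_1)$. The ratio $\mathcal K_\infty/\prod(l_i+\beta)$ is a real rational function of $L+i\pi/2$, with leading behavior $-\frac32\sum C_i/(L+i\pi/2)$. Hence

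$$f_{NL}=-\frac5{12}\sum_iC_i+O(1/L)=-\frac54\big(1-\cos\theta_1\cos\theta_2\cos\theta_3\big)+O(1/L). \tag{5.1}$$

The equilateral value is $-35/32$. This limit is independent of the parameters in (1.1), and is unaffected by any bounded change of the integration constant in (3.6).

**Energy scales.** The scale (3.7) plays the role of the cutoff parameter of [1], although the two definitions are not identical. For $V_1=0$ and $\gamma\to0$ one can take $s^6=(1-q^2)/q^2$ and $H=H_0/\sqrt{1-q^2}$. Eq. (4.6) then gives $\Delta=2^{4/3}e^{-\gamma_E}H_0$, which is $1.03$ times the value of $sH$ at the onset of acceleration.

**Size of the signal.** Take $\gamma=0.1$, which corresponds to the value $\varepsilon=0.03$ used in [1], and an equilateral triangle with $k=\Delta/10$. Substituting (4.7) in (4.5) gives $f_{NL}\simeq-0.74$ for a climbing scalar and $f_{NL}\simeq+1.8$ for a descending one. The slow-roll value is $55\varepsilon/36\simeq0.046$. The bispectrum is thus enhanced, and it separates two histories whose power spectra were found to be very similar in [6].

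There is, however, no preferred value of $N$. In [1,2] that dependence enters through the product $\mathcal H\eta_t$, with $\mathcal H$ the inflationary Hubble rate. Those works use both $s=-1/(\mathcal H\eta)$ and a critical solution normalized to $s(\eta_t)=e^{1/12}$. Together these fix $\mathcal H\eta_t=-e^{-1/12}$, so the product cannot vary with $N$.

**Scope.** The cancellation at the turning point is independent of the state. The finite values in Section 4 rest on the choice (3.6), which we have not derived from String Theory. That condition can also be imposed at a small finite $x_0$, with changes that vanish as a power of $x_0$ up to logarithms. It therefore concerns the state in the kinetic era, and does not require the two-derivative action to hold at the singularity itself. For $k\sim\Delta$ we have given a convergent expansion and, for one exponential, the scaling law (4.9). We have not summed the expansion there, analyzed its large-$k$ limit, or compared it with data.

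## Appendix A. The Flat Gauge

In the A.D.M. form of the action, choose the spatial metric $s^2\delta_{ij}$ and let $Q$ be the fluctuation of $\phi$. Using $\rho$ as time, the linearized constraints give the lapse $H^{-1}(1+\sigma Q/2)$ and the shift $\partial_i\chi$, with $\partial^2\chi=-X/2$ [7]. The cubic action is

$$\begin{aligned}S^{(3)}_{\rm flat}=\int d\rho\,d^3\mathbf x\;E\,\Big\{&-\dot Q\,\partial\chi\cdot\partial Q-\frac\sigma4Q\Big[\dot Q^2+\frac{(\partial Q)^2}{s^2H^2}+(\partial_i\partial_j\chi)^2-(\partial^2\chi)^2-2\sigma\,\partial\chi\cdot\partial Q\Big]\\&-\Big[\frac{(3-\varepsilon)\sigma^3}8+\frac{\sigma^2U_1}4+\frac{\sigma U_2}4+\frac{U_3}6\Big]Q^3\Big\}.\end{aligned}$$

No inverse power of $\sigma$ occurs, so this gauge is regular at the turning point.

Set $\chi_k=X_k/(2k^2)$ and sum over the six assignments of the modes. The resulting vertex is $E$ times

$$\mathcal R+\Big(\frac{\dot\sigma}2+\frac{\sigma^3}4\Big)\dot Q_{123}+\Big[\frac{\sigma^2\dot\sigma}4-\frac{\sigma U_2}2-\frac{3\sigma^2U_1}2-\frac34(3-\varepsilon)\sigma^3\Big]Q_{123}.$$

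By (1.2) and (2.1), the vertex therefore equals

$$E\mathcal R+\frac d{d\rho}\Big[E\Big(\frac{\dot\sigma}2+\frac{\sigma^3}4\Big)Q_{123}\Big].$$

The total derivative adds to $\mathcal K$ a real multiple of $u_1u_2u_3$, which drops out of (3.2). This confirms (2.8). It also shows that the contour prescription for $\zeta$ reproduces ordinary real-time evolution through the turning point.
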